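# Rotational Invariance and Dilute Polymer Nematics Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotationally invariant theory of directed polymers in a nematic solvent is analyzed beyond one loop. Anomalous couplings are absent at every order, and the nonlinear bend terms drop out at every order as the irrelevant constant $K_3$ tends to zero. The limiting theory is then treated rigorously, with no expansion in any coupling. We find its exact threshold for polymer binding and its free energy at this threshold for all densities $\rho$. Above the threshold the dilute free energy density is $(k_BT)^2\rho^2/8K_1$ plus a universal correction of order $\rho^2/\ln\ln(1/\rho)$.

## I. Introduction and Summary

This paper extends the theory of dilute polymer nematics of Kamien, Le Doussal and Nelson [1], whose one-loop renormalization group recovered the logarithmic wandering found by de Gennes [2]. In an addendum [3], those authors observed that a term $|\psi|^2\delta n^2$ is generated unless the bend energy is made rotationally invariant. They checked at one loop that this term then cancels, and that the new bend vertices are irrelevant. We know of no treatment of the dilute limit beyond that order.

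In a rigid solvent the problem reduces to the two-dimensional Bose gas. Its energy density $4\pi D\rho^2/|\ln\rho|$ was found by Schick [4] and proved by Lieb and Yngvason [5], and the next order is now also established [6]. Those proofs rely on a one-body kinetic energy. The director, however, couples the momenta of all the polymers through a logarithmic kernel.

With $u=\lambda\,\delta\vec n$ and $\kappa_i=\lambda^2k_BT/K_i$, the action of [3] is

$$
S=\int d^2r\,dz\left[\psi^*(\partial_z-D\nabla^2-\bar\mu)\psi+\tfrac12u\cdot(\psi^*\nabla\psi-\psi\nabla\psi^*)+v|\psi|^4\right]+S_n, \tag{1}
$$

where $\nabla$ is the transverse gradient and

$$
\begin{aligned}
S_n&=\frac12\int dz\,\mathcal F[u]+\frac1{2\kappa_3}\int d^2r\,dz\,(\partial_zu+u\cdot\nabla u)^2,\\
\mathcal F[u]&=\int d^2r\left[\frac{(\nabla\cdot u)^2}{\kappa_1}+\frac{(\nabla\times u)^2}{\kappa_2}\right].
\end{aligned}\tag{2}
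$$

The physical value of $\lambda$ is one. We take the cross section to be a periodic square of area $\Omega$, threaded by $N=\rho\Omega$ polymers.

To give the polymers a width, we couple them to $\bar u=\phi*u$. Here $\phi\ge0$ is smooth and radial, has unit integral, and vanishes for $r>1/2$. We write $w=\phi*\phi$. The quartic term becomes a pair potential $V=2vw$. More generally, $V$ may be any radial potential that vanishes for $r>1$ and is bounded apart from a possible hard core. The combination that controls the physics is

$$
U=V-\tfrac14\kappa_1w. \tag{3}
$$

Thus $U=2(v-v_c)w$ for the model (1), with $v_c=\kappa_1/8$. For impenetrable polymers of unit diameter, $U$ is just the hard core.

We show in Sec. II that no coupling $|\psi|^{2p}\delta n^m$ with $m\ge1$ is generated at any order, for any $K_3$. We also show that, as $K_3\to0$, the theory reduces order by order to the Hamiltonian $H$ of Eq. (10). Let $e(\rho)$ be the free energy density defined by $H$, in units of $k_BT$, with the self-energy of the polymers removed. We prove the following for all $D,\kappa_1,\kappa_2>0$.

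(a) If $U=0$, the polymer positions in a cross section are independent and uniform, and at every density

$$
e(\rho)=\tfrac18\kappa_1\rho^2. \tag{4}
$$

(b) Let $V=2vw$. Two polymers bind if and only if $v<v_c$. As $v\uparrow v_c$, their binding energy obeys

$$
\ln\ln\frac1{E_b}=\frac{\kappa_1+\kappa_2}{4(v_c-v)}+O(1). \tag{5}
$$

(c) Let $U\ge0$, with $U>0$ on a set of nonzero area, and put $\ell=\ln\rho^{-1/2}$. As $\rho\to0$,

$$
e(\rho)=\frac{\kappa_1}{8}\rho^2+\frac{(\kappa_1+\kappa_2)\,\rho^2}{4(\ln\ell+\beta)}\left[1+O(\ell^{-1/4})\right]. \tag{6}
$$

Equation (6) is our main result. The limit $\Omega\to\infty$ is taken first, and the estimate holds for both the upper and the lower limit. The constant $\beta$ is fixed by a two-polymer equation. Up to the error, which is smaller than every power of $1/\ln\ell$, it carries all the dependence on $D$, $V$ and $\phi$. In a rigid solvent $e/\rho^2$ vanishes on dilution. Here it tends, very slowly, to a value set by the splay constant and the temperature alone.

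Statements (a)–(c) are theorems about $H$. Their use at fixed $K_3>0$ rests on the usual renormalization group argument that $K_3$ flows to zero. We do not prove that this limit can be exchanged with the dilute limit, and nonuniversal quantities such as $\beta$ and the bare threshold should then depend on $K_3$.

## II. Rotational Invariance to All Orders

The action (1) is invariant [3] under

$$
\psi(r,z)\to\psi(r-hz,z),\qquad u(r,z)\to u(r-hz,z)+h. \tag{7}
$$

The smearing respects this symmetry, because $\bar u$ transforms like $u$. Cut off the transverse wave vectors of $u$ at $\Lambda$ and leave the frequencies unrestricted. Then (7) multiplies each transverse Fourier mode by $e^{-iq\cdot hz}$ and shifts the $q=0$ mode of $u$. It has unit Jacobian and does not mix wave vectors.

The action obtained by integrating out any shell of nonzero wave vectors is therefore invariant at every order. Evaluated on constant $\psi$ and constant $u=h$, it cannot depend on $h$. This excludes all the couplings $|\psi|^{2p}\delta n^m$. The reasoning is that of [3], and is familiar from Galilean invariance in stirred fluids [7].

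We next consider the nonlinear bend vertices. From now on the cross-sectional mean of $u$ is held at zero, which defines the $z$ axis. The partition function of $N$ polymers is an average over the pure nematic, so it involves only the correlations of $u$ under $S_n$.

Put $\zeta=\kappa_3^{-1/2}$, $z=\zeta t$ and $u=\tilde u/\zeta$. Then $S_n$ becomes $1/\zeta$ times the same functional with $\kappa_3=1$, so $\zeta$ counts loops. The $j$-loop part of the connected $k$-point function is consequently

$$
\langle u(z_1)\cdots u(z_k)\rangle_c^{(j)}=\zeta^{\,j-1}C_{kj}(z_1/\zeta,\dots,z_k/\zeta), \tag{8}
$$

with $C_{kj}$ independent of $K_3$. At fixed $\Lambda$ and $\Omega$ there are finitely many modes, all with $q\ne0$, and no vertex has more than one $t$ derivative. Each $C_{kj}$ is thus finite and decays exponentially in the separations.

Integrated over $k-1$ heights, (8) is of order $\zeta^{k+j-2}$. The one-point function vanishes by translation invariance. Hence only $k=2$, $j=0$ survives as $K_3\to0$. At every order the director becomes Gaussian and delta-correlated in $z$, with weight $\exp(-\frac12\int dz\,\mathcal F)$. Since $\phi$ is smooth, $\Lambda$ may then be sent to infinity.

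This is the limit selected by dilution. Rescaling $r$ by $e^{\ell}$ and $z$ by $e^{2\ell}$ leaves $D$, $v$, $\kappa_1$ and $\kappa_2$ unchanged, while $K_3\to K_3e^{-2\ell}$.

## III. The Transfer Matrix and an Exactly Soluble Line

For a fixed director, the polymers propagate in $z$ with the Hamiltonian $-D\sum_i\nabla_i^2+X[u]+\sum_{i<j}V(r_{ij})$, where

$$
X[u]=\sum_i\left[\bar u(r_i)\cdot\nabla_i+\tfrac12\nabla\cdot\bar u(r_i)\right]. \tag{9}
$$

This is Eq. (3.6) of [1]. Let $\{u_\alpha\}$ be a basis of real, mean-zero fields that is orthonormal for $\mathcal F$. As in Kraichnan's model of advection [8], the average over a delta-correlated field can be done exactly. It gives

$$
H=-D\sum_i\nabla_i^2-\frac12\sum_\alpha X[u_\alpha]^2+\sum_{i<j}V(r_{ij}). \tag{10}
$$

The kernel $G(r-r')=\sum_\alpha\bar u_\alpha(r)\otimes\bar u_\alpha(r')$ equals $\Omega^{-1}\sum_{q\ne0}\hat G(q)e^{iq\cdot(r-r')}$, with

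$$
\hat G(q)=\hat w(q)\frac{P(q)}{q^4},\qquad P(q)=\kappa_1\,q\otimes q+\kappa_2\,(q^2-q\otimes q). \tag{11}
$$

Note that $0\le\hat w=\hat\phi^2\le1$.

Write $X=\sigma\cdot\nabla+d/2$, where $\sigma=(\bar u(r_1),\dots,\bar u(r_N))$ and $d$ is its divergence in $2N$ dimensions. The operator $X$ is antisymmetric. For real $\Psi$, an integration by parts gives

$$
\int(X\Psi)^2=\int(\sigma\cdot\nabla\Psi)^2-\int\left(\tfrac14d^2+\tfrac12\sigma\cdot\nabla d\right)\Psi^2 .
$$

Since $q\cdot\hat Gq=\kappa_1\hat w$,

$$
\sum_\alpha d_\alpha^2=\kappa_1\sum_{i,j}\left[w(r_{ij})-\Omega^{-1}\right],\qquad
\sum_\alpha\sigma_\alpha\cdot\nabla d_\alpha=-N\kappa_1\left[w(0)-\Omega^{-1}\right].
$$

For normalized $\Psi$ we obtain the identity

$$
\langle\Psi,H\Psi\rangle=N\mu_0+\frac{\kappa_1N(N-2)}{8\Omega}+\mathcal E(\Psi), \tag{12}
$$

where $\mu_0=\kappa_1w(0)/8$ and

$$
\begin{aligned}
\mathcal E(\Psi)&=\int\Big[D\sum_i|\nabla_i\Psi|^2+\tfrac12Q(\nabla\Psi)+\sum_{i<j}U(r_{ij})\Psi^2\Big],\\
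Q(\xi)&=\sum_{i,j}\xi_i\cdot G(r_i-r_j)\,\xi_j\ \ge0.
\end{aligned}\tag{13}
$$

Because $\mathcal E(|\Psi|)=\mathcal E(\Psi)$, the ground state $\Psi_0$ can be taken nonnegative. It then overlaps the constant state that describes free ends. Its energy $E_0$ is the free energy per unit height of a thick sample, and $\Psi_0^2$ is the distribution of positions in a bulk cross section. We define $e(\rho)$ from $(E_0-N\mu_0)/\Omega$.

When $U=0$, the form $\mathcal E$ is nonnegative and vanishes only for constant $\Psi$. This proves (a).

Below, $C$ and $c$ denote positive constants that may depend on the model but not on $\rho$ or $\Omega$.

## IV. Two Polymers

For two polymers put $\xi_{1,2}=\frac12\xi_c\pm\xi_r$, where $\xi_c$ and $\xi_r$ are the gradients with respect to the midpoint and the separation. Then

$$
\begin{aligned}
D\left(|\xi_1|^2+|\xi_2|^2\right)+\tfrac12Q(\xi)
={}&\tfrac14\,\xi_c\cdot[2D+G(0)+G(r)]\,\xi_c\\
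&+\xi_r\cdot[2D+G(0)-G(r)]\,\xi_r .
\end{aligned}\tag{14}
$$

Both matrices are positive. The second has a limit as $\Omega\to\infty$. By reflection symmetry $\hat r$ is an eigenvector of this limit, with eigenvalue

$$
a(r)=2D+\int\frac{d^2q}{(2\pi)^2}\,(1-\cos q\cdot r)\;\hat r\cdot\hat G(q)\hat r . \tag{15}
$$

For $r\ge1$, the regions $q<1/r$ and $q>1$ give bounded contributions. So does the cosine in the remaining region, since its angular integral is $O((qr)^{-1/2})$. Hence $a\ge2D$ everywhere, and for $r\ge1$

$$
a(r)=A\ln r+O(1),\qquad A=\frac{\kappa_1+\kappa_2}{4\pi}.
$$

It follows that at large $r$

$$
J(r)\equiv\int_1^r\frac{dt}{t\,a(t)}=\frac{\ln\ln r}{A}+\text{const}+O\!\left(\frac1{\ln r}\right). \tag{16}
$$

### A. Binding

By definition, $-E_b$ is the bottom of the spectrum of $-\nabla\cdot[2D+G(0)-G(r)]\nabla+U$ in the plane. There is no binding if $U\ge0$. Suppose instead that $\Delta=v_c-v>0$, so that $\int|U|\,r\,dr=\Delta/\pi$.

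Take the radial trial function equal to $1$ for $r<1$, to $1-J(r)/J(b)$ for $1<r<b$, and to zero beyond. Its energy is $2\pi[1/J(b)-\Delta/\pi]$, and its squared norm is at most $\pi b^2$. Choosing $J(b)=\pi/\Delta+1$ gives

$$
E_b\ge\frac{2\Delta^2}{\pi(\pi+\Delta)\,b^2}>0 .
$$

For the opposite bound, let $g$ be any wave function restricted to a ray, and let $\mathcal K=\int ag'^2\,r\,dr$. For $r<1<b/2<r'<b$, the Schwarz inequality gives

$$
g(r)^2\le(1+\Delta)\left[J(b)+\frac{\ln(1/r)}{2D}\right]\mathcal K+\left(1+\frac1\Delta\right)g(r')^2 .
$$

Multiply by $|U(r)|\,r$, integrate over $r$, and average over $r'$. For small $\Delta$ the result is

$$
\int|U|g^2\,r\,dr\le\frac{\Delta(1+\Delta)}{\pi}\,[J(b)+C_1]\,\mathcal K+\frac C{b^2}\int g^2\,r\,dr ,
$$

with constants independent of $\Delta$. Choose $b$ so that the coefficient of $\mathcal K$ is one. Then $E_b\le C/b^2$.

Both choices of $b$ have $J(b)=\pi/\Delta+O(1)$, so $\ln\ln b=\pi A/\Delta+O(1)$ by (16). This proves (b).

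### B. Scattering

Now let $U$ be as in (c). Let $\tau$ solve $(ra\tau')'=rU\tau$, with $\tau$ regular at the origin or vanishing on the hard core. Normalize it by $ra\tau'=1$ for $r>1$. Then $0\le ra\tau'\le1$ everywhere, and $\tau=\tau(1)+J$ for $r>1$. The constant in (6) is

$$
\beta=\lim_{r\to\infty}\,[A\tau(r)-\ln\ln r].
$$

The function $\tau$ minimizes the radial energy at fixed boundary value. For $r>1$ and any $g$, therefore,

$$
\int_0^r(ag'^2+Ug^2)\,t\,dt\ge\frac{g(r)^2}{\tau(r)}, \tag{17}
$$

with equality for $g=\tau$.

By (12) and (16), statement (c) follows if, for small $\rho$ and all sufficiently large $\Omega$,

$$
\frac{\pi\rho^2}{\tau(e^\ell)}\left(1-C\ell^{-1/4}\right)\le\frac{\min\mathcal E}{\Omega}\le\frac{\pi\rho^2}{\tau(e^\ell)}\left(1+\frac C\ell\right). \tag{18}
$$

Multiplying the argument $e^\ell$ by a fixed power of $\ell$ changes $\tau$ only by a factor $1+O(1/\ell)$.

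Equation (18) has a renormalization group reading. The quantities $v(\ell)=v_c+\pi/\tau(e^\ell)$ and $D(\ell)=a(e^\ell)/2$ satisfy

$$
\frac{dv}{d\ell}=-\frac{(v-v_c)^2}{2\pi D(\ell)},\qquad D(\ell)=\frac{\kappa_1+\kappa_2}{8\pi}\,\ell+O(1).
$$

These equations are of one-loop form. One-loop recursion relations for this model are due to [1]; we have not matched them term by term and claim no priority for the flow itself. The new content of (18) is that $v(\ell)\rho^2$ is the true many-polymer free energy, within the stated error, at any bare coupling.

## V. Free Energy in the Dilute Limit

We follow the plan of Dyson [9] and of Lieb and Yngvason [5]: a correlated trial state, division into cells, and replacement of $U$ by a soft potential. The extra work is to localize $Q$, to extract a large gap from it, and to control crowded cells without superadditivity in the number of polymers.

### A. Splitting the director

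We use a decomposition with a finite-range part, in the spirit of [10]. For $s\ge2$ define

$$
\hat G_s=m_s\hat G,\qquad m_s(q)=[1-\hat w(sq)]^2\in[0,1].
$$

The function $\hat\chi_s=[1-\hat w(sq)]/q^2$ is the transform of the potential of a point charge neutralized by a radial cloud of radius $s$. By Gauss's law, $\chi_s$ vanishes for $r>s$. Now $\hat G_s=\hat w\hat\chi_s^2P$ and $P$ is a polynomial, so $G_s$ vanishes for $r>3s$. In particular it is the same function on a large torus as in the plane.

Let $a_s$ be given by (15) with $G_s$ in place of $G$. Directly from the Fourier representation,

$$
G_s(0)=A\ln s+O(1),\qquad 0\le\hat G-\hat G_s\le\frac{C\hat w(sq)}{q^2},\qquad 0\le a-a_s\le\frac{Cr^2}{s^2}. \tag{19}
$$

Here $G_s(0)$ is a multiple of the identity. The last bound follows from the second and $1-\cos x\le x^2/2$. Since $a(r)\ge c\ln(2+r)$, we also have

$$
\frac{r^2}{s^2}\le\frac{C\,a(r)}{\ln s}\qquad(r\le s). \tag{20}
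$$

### B. Upper bound

Define $b$ by $\rho b^2=1/\ell$. Take $\Psi=\prod_{i<j}f(r_{ij})$, where $f=\tau(r)/\tau(b)$ for $r<b$ and $f=1$ beyond. Under the weight $\Psi^2$, the probability density of any $k$ given polymers is at most

$$
(\Omega-N\pi b^2)^{-k}\prod_{i<j\le k}f(r_{ij})^2. \tag{21}
$$

To see this, drop from the numerator the factors linking these polymers to the rest. In the normalization, integrate them one at a time over positions farther than $b$ from all the others.

Put $\xi_i=\nabla_i\ln\Psi=\sum_jF_{ij}$, where $F_{ij}=-F_{ji}=\hat r_{ij}f'/f$. We must average $D\sum|\xi_i|^2+\frac12Q(\xi)+\sum U$.

Split $G=G_b+(G-G_b)$. The second part is long ranged, but the forces $F_{ij}$ come in opposite pairs. Thus $\sum_i\xi_i\,\delta(x-r_i)$ is minus the divergence of the Irving–Kirkwood stress [11]

$$
\Sigma(x)=\sum_{i<j}F_{ij}\otimes(r_i-r_j)\int_0^1dt\,\delta\big(x-r_j-t(r_i-r_j)\big).
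$$

The divergence cancels the factor $q^{-2}$ in (19). The contribution of $G-G_b$ is therefore at most

$$
\frac C\Omega\sum_q\hat w(bq)\,|\hat\Sigma(q)|^2\le\frac C{b^2}{\sum_{p,p'}}'\,r_p|F_p|\,r_{p'}|F_{p'}| .
$$

Here $p$ and $p'$ label pairs, and the prime restricts the sum to pairs within a distance $Cb$ of each other. The terms containing $D$ and $G_b$ are double sums of the same restricted kind.

The terms with $p=p'$, together with the potential, contribute at most $(a_b+Cr^2/b^2)F^2+U$ for each pair. By (20) this is at most $(1+C/\ell)(aF^2+U)$. By (21) and the case of equality in (17), their total average is at most

$$
\Omega\,\frac{\pi\rho^2}{\tau(b)}\left(1+\frac C\ell\right).
$$

Each term with $p\ne p'$ is bounded by $C\ell|F_p||F_{p'}|$, since $|G_b(r)|\le G_b(0)\le C\ell$. Moreover

$$
I\equiv\int f'\,d^2r\le\frac{2\pi}{\tau(b)}\int_0^b\frac{dr}{a(r)}\le\frac{Cb}{\ell\,\tau(b)} .
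$$

Using (21) with $k=3$ and $k=4$, these terms total at most

$$
C\Omega\,\ell\,(\rho^3+\rho^4b^2)\,I^2\le\frac{C\Omega\rho^2}{\ell^2\,\tau(b)^2}.
$$

This proves the upper bound in (18).

### C. Division into cells

The form $Q$ has the variational expression

$$
Q(\xi)=\sup_u\Big\{2\sum_i\xi_i\cdot\bar u(r_i)-\mathcal F[u]\Big\},
$$

where $u$ runs over smooth mean-zero fields. For a square $B$, define $Q_B\ge0$ by allowing only fields supported in $B$, at distance at least one from its walls. In effect we anchor the director at the walls. The form $Q_B$ involves only the polymers in $B$.

Trial fields in disjoint squares can be added. Hence $Q\ge\sum_kQ_{B_k}$ for any division of the torus into squares, and the same holds for $Q_B$ when $B$ is subdivided.

Let $\mathcal E_B$ be (13) for $n$ polymers in a square of side $L$, with $Q_B$ in place of $Q$. Let $E(n,L)$ be its infimum over normalized real functions, with no boundary or symmetry condition. Dropping the nonnegative interactions between squares gives

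$$
\min\mathcal E\ge\min_{\sum n_k=N}\sum_kE(n_k,L),\qquad
E(n,L)\ge\min_{\sum n_k=n}\sum_{k=1}^{m^2}E(n_k,L/m). \tag{22}
$$

We need one property of $Q_B$. Suppose that a set $\mathcal S$ of polymers lies farther than $3s$ from the walls and from all the other polymers. Then

$$
Q_B(\xi)\ge\sum_{i,j\in\mathcal S}\xi_i\cdot G_s(r_i-r_j)\,\xi_j . \tag{23}
$$

To prove this, take $\hat u=\hat\phi\,\hat\chi_s^2\,P\sum_{j\in\mathcal S}\xi_je^{-iq\cdot r_j}$. This field has zero mean and is supported within $2s+\frac12$ of $\mathcal S$, so it is admissible. Its smeared version is $\bar u=\sum_{j\in\mathcal S}G_s(\cdot-r_j)\xi_j$, so the linear term in the supremum is twice the right side of (23). The quantity $\mathcal F[u]$ is that same right side with $m_s^2$ in place of $m_s$, and is therefore no larger.

### D. Energy of one cell

Let $L$ be large and $\varepsilon=(\ln L)^{-1/4}$. We show that

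$$
E(n,L)\ge\frac{\pi n(n-1)}{L^2\,\tau(L)}\,(1-C\varepsilon)\qquad(n\le30/\varepsilon). \tag{24}
$$

We may assume $n\ge2$. Brackets denote the uniform average over $B^n$, and we use this normalized measure in $\mathcal E_B$ as well. Write $\Psi=\langle\Psi\rangle+\Psi_\perp$.

The first step is to show that the director enlarges the gap by a factor $\ln L$:

$$
\mathcal E_B(\Psi)\ge\frac{c\ln L}{L^2}\,\langle\Psi_\perp^2\rangle . \tag{25}
$$

Call a polymer free if it is farther than $3\sqrt L$ from the walls and from all the others. By (19) and (23) with $s=\sqrt L$,

$$
Q_B\ge c\ln L\sum_{i\ \rm free}|\nabla_i\Psi|^2 .
$$

Fix all the polymers but one. Let $g(x,y)$ be the wave function of the remaining polymer, and let $B'$ be the region in which it is free.

Let $I_x$ be the set of $x$ that differ by more than $3\sqrt L$ from the abscissas of the vertical walls and of the other polymers. Define $I_y$ likewise, and put $Y=I_x\times I_y$. The complement of $Y$ occupies a fraction $\eta\le Cn/\sqrt L$ of $B$.

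Any two points $(x,y)$ and $(x',y')$ of $Y$ are joined within $B'$ by the two segments that meet at $(x,y')$. Apply the Schwarz inequality along these segments and integrate over both points. With $g_Y$ the mean of $g$ on $Y$, this gives

$$
\int_Y(g-g_Y)^2\le CL^2\int_{B'}|\nabla g|^2 .
$$

On the complement we use the Sobolev–Poincaré inequality

$$
\|g-g_B\|_p\le C_pL^{2/p}\,\|\nabla g\|_2\qquad(2\le p<\infty). \tag{26}
$$

It also holds with $g_Y$ in place of the full mean $g_B$, because $Y$ fills more than half of $B$. With $p=4$ and the Schwarz inequality,

$$
\int_{B\setminus Y}(g-g_Y)^2\le C\eta^{1/2}L^2\int_B|\nabla g|^2 .
$$

Since $\eta^{1/2}\le1/\ln L$ for large $L$,

$$
\int_B(g-g_B)^2\le\frac{CL^2}{\ln L}\left[\ln L\int_{B'}|\nabla g|^2+\int_B|\nabla g|^2\right].
$$

The variance of a function of independent variables is at most the sum of its mean one-variable variances [12]. Summing over the polymers therefore proves (25).

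The second step replaces $U$ by a soft potential. We now use (23) at the much larger scale $s=\varepsilon L$. Call a pair isolated if its separation is less than $s$ and its midpoint is farther than $4s$ from the walls and from all other polymers. Isolated pairs are disjoint and more than $3s$ apart.

Apply (23) to their union, and use (14) with $G_s$, followed by (19) and (20). The integrand of $\mathcal E_B$ is then at least

$$
\left(1-\frac C{\ln L}\right)\sum_{\text{isolated pairs}}\left[a(r)(\partial_r\Psi)^2+U(r)\Psi^2\right],
$$

where $\partial_r$ is taken at fixed midpoint.

The condition on the midpoint does not restrict the separation. We may therefore apply (17) along each ray, with $\tau(r)\le\tau(L)$, and average over the endpoint $s/2<r<s$ with weight $r\,dr$. This gives

$$
\mathcal E_B(\Psi)\ge\left(1-\frac C{\ln L}\right)\langle W\Psi^2\rangle,\qquad W=\frac{8\,\mathcal N}{3s^2\,\tau(L)}, \tag{27}
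$$

where $\mathcal N$ counts the isolated pairs with separation above $s/2$.

For independent uniform points,

$$
\langle\mathcal N\rangle=\binom n2\frac{3\pi\varepsilon^2}{4}\left[1-O(\varepsilon+n\varepsilon^2)\right],\qquad
\langle\mathcal N^2\rangle\le\langle\mathcal N\rangle+Cn^4\varepsilon^4\le C\langle\mathcal N\rangle .
$$

Hence

$$
\langle W\rangle=\frac{\pi n(n-1)}{L^2\,\tau(L)}\,[1-O(\varepsilon)],\qquad
\langle W^2\rangle\le\frac{C\langle W\rangle}{\varepsilon^2L^2}.
$$

The last step combines the two bounds. Apply (25) to $\varepsilon\mathcal E_B$ and (27) to $(1-\varepsilon)\mathcal E_B$. With $\gamma=c\,\varepsilon^{-3}L^{-2}$,

$$
\mathcal E_B(\Psi)\ge(1-C\varepsilon)\left[\gamma\langle\Psi_\perp^2\rangle+\langle W\Psi^2\rangle\right].
$$

Drop the term $\langle W\Psi_\perp^2\rangle$ and bound the cross term by the Schwarz inequality. The square bracket is then at least

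$$
\left(\langle W\rangle-\frac{2\langle W^2\rangle}{\gamma}\right)\langle\Psi\rangle^2+\frac\gamma2\,\langle\Psi_\perp^2\rangle .
$$

Here $2\langle W^2\rangle/\gamma\le C\varepsilon\langle W\rangle$. Also $\gamma/2\ge\langle W\rangle$, since $\langle W\rangle\le C\varepsilon^{-2}L^{-2}$. This proves (24).

### E. Crowded cells and the lower bound

For very crowded cells a crude estimate suffices:

$$
E(n,L)\ge c\,(n-1)\,L^{-9/4}\qquad(L\ge2). \tag{28}
$$

To obtain it, drop $Q_B$ and keep the interactions of only $\lfloor n/2\rfloor$ disjoint pairs. Fix one member of a pair. At least a quarter of the unit disc around it lies in $B$, so its partner sees $U\ge c$ on a set of area at least $c$. By (26) with $p=16$,

$$
g_B^2\le C\int Ug^2+CL^{1/4}\int|\nabla g|^2 .
$$

Together with the case $p=2$, this gives $\int g^2\le CL^{9/4}\int(D|\nabla g|^2+Ug^2)$, and (28) follows.

Now divide the torus into squares of side $L$, chosen so that $\bar n=\rho L^2$ lies between $\ell^{1/4}$ and $2\ell^{1/4}$. Put $\nu=\pi(1-C\ell^{-1/4})/\tau(L)$. Since $\tau$ is increasing, (24) gives

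$$
E(n,L')\ge\frac{\nu\,n(n-1)}{L'^2}\qquad\left(n\le12\bar n,\quad\tfrac12\sqrt L\le L'\le L\right). \tag{29}
$$

We claim that

$$
E(n,L)\ge\frac{2\nu\bar n\,n}{L^2}\qquad(n>12\bar n). \tag{30}
$$

Suppose first that $n>\sqrt L$. Use (22) with $m=\lfloor L^{1/4}/2\rfloor$, so that $m^2\le n/4$. Then (28) gives $E(n,L)\ge cnL^{-27/16}$, which exceeds the right side of (30).

Suppose next that $n\le\sqrt L$. Use (22) repeatedly with $m=2$, each time keeping only the most crowded quarter. This yields $E(n,L)\ge E(n',L')$ with $n'/L'^2\ge n/L^2$. Stop as soon as $n'\le12\bar n$ or $L'\le\sqrt L$.

If $n'\le12\bar n$ at that point, then $n'>3\bar n$, and (29) gives (30). Otherwise (28) gives $E(n,L)\ge cL^{-9/8}$, while the right side of (30) is at most $C\ell^{1/4}L^{-3/2}$. This proves the claim.

Since $n(n-1)\ge(2\bar n-1)n-\bar n^2$, Eqs. (29) and (30) imply that for every $n$

$$
L^2E(n,L)\ge\nu\left[(2\bar n-1)\,n-\bar n^2\right].
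$$

Summing over the $\Omega/L^2$ squares in (22), we find

$$
\frac{\min\mathcal E}{\Omega}\ge\nu\rho^2\left(1-\frac1{\bar n}\right).
$$

This is the lower bound in (18), and it completes the proof of (6).
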